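# Divergence law of the thermalization rate in a slowly ramped lattice superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recent optical-lattice experiment converted the delay with which a ramped superfluid loses coherence into a thermalization rate $\mathcal C$, and found that $\mathcal C$ grows sharply on cooling. The growth was fitted by an empirical exponential and attributed to stimulation by the condensate. Here we derive its law for the three-dimensional Bose-Hubbard model in the limit of large filling, for a general smooth ramp. At small ramping speed $k$ the law has the Curie-Weiss form $\mathcal C\simeq\Theta/[k(T-T_*)]$, with $|T_*|\propto k\ln(1/k)$. We obtain both coefficients exactly and bound the error uniformly down to $T=0$. For the standard lattice ramp we prove that $T_*>0$, so $\mathcal C$ has a true pole, which approaches zero temperature as the ramp slows down. The leading delay comes from thermally occupied phonons and depends on the whole history of the ramp. No factor that grows with the number of condensed atoms appears.

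## I. Introduction

When a parameter of an isolated system is ramped at a finite speed, an observable reaches a given level at a time shifted from the adiabatic one. Wang *et al.* [1] measured this time, $\tau_{SF}$, for the incoherent fraction of bosons in a deepening lattice. They defined a thermalization rate by $\tau_{SF}\propto k^{-\mathcal C/(1+\mathcal C)}$ and reported that it diverges as the temperature approaches zero. Their trial function, $\mathcal C=59\,e^{-0.038\,T_0/\mathrm{nK}}+1.9$ in terms of the initial temperature $T_0$, is finite at $T_0=0$. The existence and the form of the divergence were therefore left open.

Theory has addressed neighbouring questions. The time-dependent Bogoliubov equations have been solved for special ramps, and it is known that long waves freeze while short waves follow adiabatically [2,3]. Fast ramps of the condensate fraction were studied in Ref. [4]. Polkovnikov and Gritsev showed that thermal phonons enhance non-adiabatic effects [5]. Their heating $\propto kT$ in one dimension has the same infrared origin as our leading term. Non-adiabatic linear response [6] gives a path-independent correction of order $k$, in ground states and in rapidly thermalizing systems, and finds it vanishingly small in the superfluid.

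None of these works determines $\mathcal C(T,k)$. In this study we calculate it inside the superfluid phase, where Ref. [1] finds the largest values. We obtain the form of the divergence, its position and its amplitude, with proofs in the appendices.

## II. Theoretical setup

We set $\hbar=k_B=1$ and consider $N=nL^3$ bosons on a periodic cubic lattice,

$$H=-J\sum_{\langle i,j\rangle}(\hat a_i^\dagger \hat a_j+\hat a_j^\dagger \hat a_i)+\frac{u}{2n}\sum_i \hat n_i(\hat n_i-1). \tag{1}$$

Here $u=nU$. The trap depth, in recoil energies, is $V=V_i+s$ with $s=kt\in[0,S]$. The functions $J(s)$ and $u(s)$ are smooth and positive, and $(u/J)'>0$, where a prime denotes $\partial_s$. The initial state is the canonical Gibbs state at temperature $T\ge0$, and the evolution is unitary.

The incoherent fraction $\gamma_{inc}$ is the fraction of atoms with nonzero quasi-momentum. Appendix A proves that the depletion per site,

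$$D(s;k,T)=\lim_{L\to\infty}\lim_{n\to\infty}n\,\gamma_{inc}, \tag{2}$$

exists. Its limit as $k\to0$ is the adiabatic curve $D_{ad}(s;T)$.

We choose a reference point $s_c\in(0,S)$ and let $\tau_{SF}(k)$ be the first time at which $D$ reaches $D_{ad}(s_c)$. As in Ref. [1], we fit $\tau_{SF}\propto k^{-\alpha}$ and set

$$\mathcal C=\frac{\alpha}{1-\alpha}. \tag{3}$$

The fit is a least-squares fit in logarithmic variables at speeds $\lambda_jk$, with fixed distinct $\lambda_j>0$. It enters only through the positive numbers

$$\mu_m=\mathrm{Cov}(\ln\lambda_j,\lambda_j^m)/\mathrm{Var}(\ln\lambda_j),\qquad m=1,2.$$

A local slope corresponds to $\mu_1=1$ and $\mu_2=2$.

The ramp is described by the sound velocity $c$, the phonon impedance $\zeta$ and three derived quantities:

$$c=\sqrt{2uJ},\quad \zeta=\sqrt{\frac{2u}{J}},\quad \ell=\int_0^s c\,ds,\quad z=\ln\frac{\zeta}{\zeta_i},\quad w=\frac12\frac{dz}{d\ell}>0. \tag{4}$$

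Sound travels a distance $\ell/k$ during the ramp. We regard $w$ as a function of $\ell$ and write $\dot w=dw/d\ell$. The subscript $i$ marks initial values.

## III. Divergence of thermalization rate

Firstly, we determine how far the depletion falls behind the adiabatic curve. As $k\to0$,

$$D-D_{ad}=-a\,Tk-b\,k^2\ln\frac1{k+T}+O(k^2). \tag{5}$$

The remainder is uniform for $T$ in any bounded interval $[0,T_{max}]$ and for $s$ bounded away from zero (Appendix B). A change of units in the logarithm only affects the remainder. The coefficients are

$$a=\frac{\zeta B}{8\pi c_i},\qquad b=\frac{\zeta\,(\dot w-w^2-w_i^2)}{16\pi^2}, \tag{6}$$

where

$$B=A(\ell)-\int_0^\ell G(\xi,\ell-\xi)^2\,d\xi,\qquad A(\ell)=w(\ell)-\int_0^\ell w^2\,d\ell'. \tag{7}$$

The kernel $G$ is the unique solution of the linear Volterra equation

$$G(\xi,\eta)=A(\xi)+\int_0^\xi\! d\xi'\!\int_0^\eta\! d\eta'\,(w^2-\dot w)(\xi'+\eta')\,G(\xi',\eta'), \tag{8}$$

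whose iteration always converges.

Next, we convert Eq. (5) into the measured quantities (Appendix D). With all coefficients evaluated at $s_c$,

$$\tau_{SF}=\frac{s_c}{k}+\frac{aT+bk\ln[1/(k+T)]}{D_{ad}'}+O(k). \tag{9}$$

For slow ramps the delay is thus proportional to the temperature, up to the factor $D'_{ad}$. This factor is positive and differs from its zero-temperature value by $O(T^2)$. For $a\neq0$, the thermalization rate obeys

$$\boxed{\ \frac1{\mathcal C}=\frac{k}{\Theta}\Big[\,T-T_*+O\big(k\ln(2+T/k)\big)\Big]\ } \tag{10}$$

with

$$\Theta=\frac{s_cD'_{ad}}{\mu_1a},\qquad T_*=-\frac{\mu_2b}{\mu_1a}\,k\ln\frac1k. \tag{11}$$

Equation (10) is our main result. For $b\ne0$, its error is $o(T+|T_*|)$ uniformly on $[0,T_{max}]$. In the range $T\gg|T_*|$, the rate grows on cooling as $1/(kT)$.

What happens at lower temperature depends on the signs of $a$ and $b$. Appendix C proves the bounds

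$$B\ge A\,e^{-z/2}\qquad\text{if }\dot w\ge w^2\text{ along the ramp}, \tag{12}$$

$$B\ge 2A\cosh(z/2)-w\qquad\text{if }\dot w\le w^2\text{ along the ramp and }A\ge0. \tag{13}$$

Both are equalities when $\dot w=w^2$. They lead to two kinds of behaviour.

*Standard lattice ramp.* We take the deep-lattice formulas $J\propto V^{3/4}e^{-2\sqrt V}$ and $u\propto V^{3/4}$ [7], with $V_i=5$ as in Ref. [1]. For every reference depth $5<V_c\le12$ we find $a>0$ and $b<0$, so $T_*>0$. For small $k$, the continuous function $1/\mathcal C$ changes sign at $T=T_*[1+o(1)]$. The rate therefore truly diverges, at a temperature that vanishes with the ramping speed. Below the pole, the depletion runs ahead of the adiabatic curve and $\alpha>1$.

*Ramps with $\dot w\ge2w^2$.* An example is an exponential decrease of $J$ at fixed $u$. Here $w$ increases, so $b>0$, and Eq. (12) gives $a>0$ for a ramp of any length. Hence $T_*<0$, and the rate saturates at

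$$\mathcal C(T=0)\simeq\frac{s_cD_{ad}'}{\mu_2\,b\,k^2\ln(1/k)}.$$

These results also identify the mechanism. The rate has a limit as $N\to\infty$ at fixed $u$, so the factor $\sqrt{\tilde N}$ in the condensed-atom number proposed in Ref. [1] is absent. The term $aTk$ comes from the Bose factor $\coth(\omega/2T)\simeq2T/\omega$ of phonons whose period is comparable to the duration of the ramp. Bosonic enhancement thus produces the delay, and cooling removes it. The limiting dynamics has no collisions, so a large $\mathcal C$ does not by itself indicate fast thermalization.

In Eq. (7), only the term $w(\ell)$ is fixed by the end point of the ramp. The other terms are of the same order in $k$ and depend on the whole path. The path independence found in Ref. [6] therefore does not extend to a collisionless thermal superfluid. The history can even reverse the sign of the delay. For constant $w$,

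$$B=w\Big[I_0(z)-\int_0^zI_0(z')\,dz'\Big], \tag{14}$$

where $I_0$ is the modified Bessel function, and this is negative for $z\ge1.3$.

For $z\ll1$ we have $B\simeq w$, and the thermal delay becomes $T\zeta/(16\pi c^2\,\partial_zD_{ad})$. At low temperature and $u\gg J$, this is proportional to $T/(uJ)$. It grows with both temperature and trap depth, which are the two directions in which $\mathcal C$ is observed to fall.

Finally, Ref. [1] quotes $\mathcal C=12.05^{+1.99}_{-1.52}$, $5.72^{+0.92}_{-0.72}$ and $2.42^{+0.45}_{-0.35}$ at $45$, $76$ and $128$ nK. All three lie within their error bars on $\mathcal C=285\,\mathrm{nK}/(T_0-22\,\mathrm{nK})$. This two-parameter comparison checks only the functional form. Those data were taken at the Mott transition, in a trap, with few atoms per site and finite momentum resolution, and Eq. (11) does not apply to them.

## IV. Conclusion

We have derived the temperature and speed dependence of the thermalization rate from the Bose-Hubbard Hamiltonian. It follows a Curie-Weiss law whose amplitude and pole are fixed by the history of the sound velocity and the impedance.

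The proof covers the homogeneous superfluid, with the limits taken in the order $n\to\infty$, $L\to\infty$, $k\to0$. It does not cover the Mott critical point or the plateau $\mathcal C\approx2$ seen outside the superfluid. Both leading terms come from long-wavelength phonons. We therefore expect the law to persist at finite filling, with renormalized parameters, when collisions are slower than the ramp, but we have not proved this. In a large box trap, the law could be tested through the linearity of $1/(k\mathcal C)$ in $T$.

## Appendix A: Extraction of $\gamma_{inc}$ from the Bose-Hubbard model

### A. The limit of large filling

This step is a finite-lattice version of the methods of Ref. [8]. We fix $L$, $k$ and $T$, and all constants in this subsection are independent of $N$.

We label states by the occupations of the modes $q\ne0$. This embeds them in the Fock space of these modes, with number operator $\mathcal N$, and $\gamma_{inc}=\langle\mathcal N\rangle/N$. Let $\epsilon_q=2\sum_{j=1}^3(1-\cos q_j)$ and $\delta=\min_{s,q\neq0}J\epsilon_q$. Define $H_N=H+6JN-u(N-1)/2$, extended as $\delta\mathcal N$ on the sector $\mathcal N>N$, and

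$$H_B=\sum_{q\neq0}\Big[(J\epsilon_q+u)\hat b_q^\dagger \hat b_q+\frac u2(\hat b_q^\dagger \hat b_{-q}^\dagger+\hat b_q\hat b_{-q})\Big].$$

In momentum space the interaction has the prefactor $u/2N$, and each zero-momentum operator contributes $\sqrt{N-\mathcal N+O(1)}$. Counting these factors gives (i) and (ii) below, and $\sum_i\hat n_i^2\ge N^2/L^3$ gives (iii).

1. (i) $H_N$ changes $\mathcal N$ by at most two, and each of its five parts is bounded by a constant times $\mathcal N+1$.
2. (ii) $\|(H_N-H_B)\psi\|\lesssim N^{-1/2}\|(\mathcal N+1)^{3/2}\psi\|$.
3. (iii) $H_N\ge\delta\mathcal N-E_0$ for a constant $E_0$.

Properties (i) and (iii) also hold for $H_B$.

By (ii), the resolvents converge strongly. By (iii), they are uniformly small on the sector of large $\mathcal N$, whose complement is finite dimensional, so they converge in norm. The eigenvalues are bounded below by those of $\delta\mathcal N-E_0$. Hence the Gibbs states converge in trace norm, and the added sector has vanishing weight. The same holds at $T=0$, because the ground state of $H_B$ is simple.

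For an eigenvector of energy $E$ and $f=(\mathcal N+1)^{1/2}$,

$$\langle fH_Nf\rangle=E\langle f^2\rangle-\tfrac12\langle[f,[f,H_N]]\rangle.$$

The double commutator is bounded by (i). Then (iii) gives $\langle\mathcal N^2\rangle\lesssim(E+E_0+1)^2$, so $\langle\mathcal N^2\rangle$ is uniformly bounded in the Gibbs states.

Property (i) also gives $|\partial_t\langle(\mathcal N+1)^m\rangle|\lesssim\langle(\mathcal N+1)^m\rangle$ for both evolutions. With $m=3$, Duhamel's formula and (ii) show that the propagators converge strongly. With $m=2$, the second moment stays bounded. Therefore $\langle\mathcal N\rangle$ converges to its value under $H_B$, uniformly during the ramp.

### B. The mode equations

Put $\kappa=\sqrt{\epsilon_q}$. Each standing wave of $H_B$ is an oscillator with Hamiltonian $\frac12[(J\kappa^2+2u)x^2+J\kappa^2y^2]$, where $[x,y]=i$. Define

$$c_\kappa=\sqrt{J(J\kappa^2+2u)},\qquad \zeta_\kappa=\sqrt{\kappa^2+2u/J},\qquad h_\kappa=(\ln\zeta_\kappa)'>0.$$

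The frequency is $\omega=\kappa c_\kappa$. We set $Z=\zeta_\kappa/\kappa$, $\nu=\coth(\omega_i/2T)$ and $p=\kappa/k$.

With $X=\sqrt Z\,x$ and $Y=y/\sqrt Z$, let $M=\langle X^2+Y^2\rangle/\nu$ and $W=\langle(X+iY)^2\rangle/\nu$. The Heisenberg equations give

$$M'=h_\kappa\,\mathrm{Re}\,W,\qquad W'=-2ipc_\kappa W+h_\kappa M, \tag{A1}$$

with $M(0)=1$ and $W(0)=0$. It follows that $M^2-|W|^2=1$ and that $M$ is bounded uniformly in $p$ and $\kappa$. The occupation of the mode is

$$n_q=\frac\nu4\big[(Z+Z^{-1})M-(Z-Z^{-1})\,\mathrm{Re}\,W\big]-\frac12. \tag{A2}$$

Since $n_q\lesssim|q|^{-2}$, the Riemann sums converge as $L\to\infty$, uniformly in $s$. Thus $D=\int n_q\,d^3q/(2\pi)^3$.

The adiabatic curve has $M=1$ and $W=0$, as Appendix B confirms. In particular,

$$D_{ad}'=\frac14\int\frac{d^3q}{(2\pi)^3}\,\nu\,h_\kappa(Z-Z^{-1})>0.$$

## Appendix B: The deviation from adiabatic evolution

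We write the momentum measure as $g(\kappa)\kappa^2d\kappa$ on $[0,\sqrt{12}]$. The function $g$ is smooth in $\kappa^2$ near zero, with $g(0)=1/2\pi^2$. It has bounded variation, because its only singularities are the square-root singularities of Van Hove [9]. Treating $p$ and $\kappa$ as independent parameters in Eq. (A1), we have

$$D-D_{ad}=\int_0^{\sqrt{12}}\kappa\,\nu\,F(\kappa/k,\kappa)\,d\kappa, \tag{B1}$$

$$F(p,\kappa)=\frac g4\Big[\Big(\zeta_\kappa+\frac{\kappa^2}{\zeta_\kappa}\Big)(M-1)-\Big(\zeta_\kappa-\frac{\kappa^2}{\zeta_\kappa}\Big)\mathrm{Re}\,W\Big].$$

### A. Expansion of one mode

Let $\Phi=2\int_0^sc_\kappa\,ds$ and $w_\kappa=h_\kappa/2c_\kappa$, so that $w_0=w$. For $p\ge1$, integration by parts in $W=\int_0^sh_\kappa M\,e^{-ip[\Phi(s)-\Phi(s')]}ds'$ gives

$$W=\frac ip\big[w_\kappa(0)e^{-ip\Phi}-w_\kappa(s)\big]+O(p^{-2}). \tag{B2}$$

The system (A1) is linear and smooth, and its leading matrix has the simple eigenvalues $0$ and $\pm2ic_\kappa$. The Liouville-Green theorem [10] then expands its solutions to any order in $1/p$, uniformly in the parameters. The expansion contains only the exponentials $1$ and $e^{\pm ip\Phi}$, with coefficients smooth in $\kappa^2$. Hence

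$$F=\sum_{j=1}^3p^{-j}\big[f_j(\kappa)+\mathrm{Re}\big(\tilde f_j(\kappa)e^{ip\Phi}\big)\big]+R,\qquad R=O(p^{-4}). \tag{B3}$$

The coefficients have the regularity of $g$, and Eq. (B2) shows that $f_1=0$.

Substituting Eq. (B2) into Eq. (A1), the non-oscillating part of $\mathrm{Re}\,W$ is $w_\kappa'/(2c_\kappa p^2)$ to leading order. From $M^2=1+|W|^2$, that of $M-1$ is $[w_\kappa(s)^2+w_\kappa(0)^2]/2p^2$. Therefore $f_2(0)=-b$.

We also need, for all $p\ge0$,

$$F(p,\kappa)-F(p,0)=O(\kappa^2). \tag{B4}$$

To see this, subtract the two systems (A1). The source term is $O(\kappa^2)$ because $pW$ is bounded, and the propagator is bounded uniformly in $p$. For $p\ge1$, the explicit terms of Eq. (B3) obey the same estimate, and therefore so does $R$.

We now split $\kappa\nu=2T/c_\kappa(0)+\kappa\mathcal L(\omega_i/2T)$, where $\mathcal L(x)=\coth x-1/x$ and $\mathcal L=1$ at $T=0$.

### B. The thermal part

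We claim that

$$\int_0^{\sqrt{12}}\frac{F(\kappa/k,\kappa)}{c_\kappa(0)}\,d\kappa=\frac{k}{c_i}\int_0^\infty F(p,0)\,dp+O(k^2). \tag{B5}$$

By Eq. (B4), the region $\kappa<k$ contributes $O(k^3)$ to the difference. The tail $\kappa>\sqrt{12}$ of the right side is $O(k^2)$, after one integration by parts in the term $j=1$. In the remaining region we compare Eq. (B3) term by term.

- The remainders differ by at most a constant times $\int\min\{\kappa^2,(k/\kappa)^4\}\,d\kappa=O(k^2)$.
- The non-oscillating terms differ by $k^j\int_kO(\kappa^{2-j})\,d\kappa=O(k^2)$ for $j=2,3$.
- In the oscillating terms, we use the increasing variable $\tilde\kappa=\kappa\,\Phi|_\kappa/\Phi|_{\kappa=0}=\kappa+O(\kappa^3)$. The two phases then coincide, and the amplitudes differ by $k^jO(\tilde\kappa^{2-j})$. The terms $j=2,3$ are $O(k^2)$ directly. For $j=1$, the difference has variation $O(k)$, and integration by parts gives $O(k^2)$. The shifts of the end points also cost $O(k^2)$.

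The integrations by parts use that $\Phi$ is bounded below, which holds for $s$ bounded away from zero. This proves Eq. (B5).

Appendix C shows that $\int_0^\infty F(p,0)\,dp=-\zeta B/16\pi$. The thermal part of Eq. (B1) is therefore $-aTk+O(Tk^2)$.

### C. The quantum part

The function $\mathcal L$ is increasing, with $0\le\mathcal L\le\min(1,x/3)$ and $1-\mathcal L\le1/x$. The region $\kappa<k$ and the terms of order $p^{-3}$ and higher contribute $O(k^2)$.

The oscillating terms $j=1,2$ have amplitudes $k\mathcal L\tilde f_1$ and $k^2\mathcal L\tilde f_2/\kappa$. On $[k,\sqrt{12}]$, both have size and variation $O(k)$ uniformly in $T$. After integration by parts they contribute $O(k^2)$.

The only term left is

$$k^2\int_k^{\sqrt{12}}\mathcal L\Big(\frac{\omega_i}{2T}\Big)f_2(\kappa)\,\frac{d\kappa}{\kappa}=-b\,k^2\ln\frac1{k+T}+O(k^2).$$

Here we split the integral at $\kappa=\max(k,T)$ and used the bounds on $\mathcal L$. This completes the proof of Eq. (5).

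## Appendix C: The coefficient $B$ and its sign

### A. Evaluation by a transformation kernel

At $\kappa=0$, Eq. (A1) is solved by $M=|r|^2+|l|^2$ and $W=2\bar r\,l$, where

$$\dot r=ipr+wl,\qquad \dot l=-ipl+wr,\qquad r(0)=1,\quad l(0)=0.$$

Thus $F(p,0)=\zeta(|r-l|^2-1)/8\pi^2$. We use the transformation-kernel representation familiar from inverse spectral theory [11]:

$$r=e^{ip\ell}+\int_0^\ell\rho\,e^{ip(2\xi-\ell)}d\xi,\qquad l=\int_0^\ell\sigma\,e^{ip(2\xi-\ell)}d\xi,$$

with the kernels evaluated at $(\xi,\eta)=(\xi,\ell-\xi)$. Substitution shows that this solves the system when

$$\partial_\xi\rho=w\sigma,\qquad\partial_\eta\sigma=w\rho,\qquad\rho(0,\eta)=0,\qquad\sigma(\xi,0)=w(\xi),$$

where $w=w(\xi+\eta)$ in the first two equations. Iteration gives smooth solutions with $\rho,\sigma\ge0$.

The difference $G=\sigma-\rho$ satisfies $\partial_\xi\partial_\eta G=(w^2-\dot w)G$, with $G(\xi,0)=A(\xi)$ and $G(0,\eta)=w_i$. This is Eq. (8). Fourier inversion at the end point $\xi=\ell$ and Parseval's identity give

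$$\int_0^\infty(|r-l|^2-1)\,dp=-\frac\pi2G(\ell,0)+\frac\pi2\int_0^\ell G^2d\xi=-\frac\pi2B,$$

which is the value used in Appendix B.

The same calculation applied to $|r|^2-|l|^2=1$ gives $\int(\sigma^2-\rho^2)\,d\xi=\rho(\ell,0)=w-A$. Hence

$$B=2A-w+2\int_0^\ell\rho\,G\,d\xi. \tag{C1}$$

At $p=0$ we have $r=\cosh(z/2)$ and $l=\sinh(z/2)$, so

$$\int_0^\ell\rho\,d\xi=\cosh(z/2)-1,\qquad\int_0^\ell G\,d\xi=1-e^{-z/2}. \tag{C2}$$

### B. The two bounds

Suppose that $\dot w\le w^2$ and $A(\ell)\ge0$. Then $A$ is non-increasing and the kernel of Eq. (8) is non-negative, so $G\ge A(\ell)$. Equations (C1) and (C2) give Eq. (13).

Suppose instead that $\dot w\ge w^2$, so that $A$ is positive and non-decreasing. The function $\theta=G\,e^{z(\xi+\eta)/2}$ obeys

$$\partial_\xi\partial_\eta\theta=w\,(\partial_\xi\theta+\partial_\eta\theta).$$

It is positive and increasing along both axes. Iterating this equation shows that $\partial_\xi\theta,\partial_\eta\theta\ge0$ everywhere, and hence $G>0$. Equation (8) then gives $G\le A(\ell)$. By Eq. (C2), $\int G^2d\xi\le A(1-e^{-z/2})$, which proves Eq. (12).

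### C. Examples

For the standard lattice, $z=\sqrt V-\sqrt5$ and $w\propto V^{-5/4}e^{\sqrt V}$. Thus $\dot w=2\chi w^2$, where $\chi=1-5/(2\sqrt V)$. For $V\le12$ we have $\chi<0.28$, so $\dot w<w^2$ and $b<0$.

Put $\beta=A/w$. By Eq. (13), it suffices to show that $2\beta\cosh(z/2)>1$. Since $w$ is convex in $z$,

$$\int_0^\ell w^2d\ell'=\frac12\int_0^zw\,dz'\le\frac z4\,(w+w_i).$$

At $V=12$ we have $z<1.2281$, $w_i/w<0.875$ and $\cosh(z/2)>1.194$. Hence $\beta>0.424$ and $2\beta\cosh(z/2)>1.01$.

Because $A$ decreases, $0<\beta\le1$ at all smaller depths. There $d\beta/dz=\chi(1-\beta)-\frac12$ and $\frac12\tanh(z/2)<0.28$, so

$$\frac{d\beta}{dz}+\frac\beta2\tanh\frac z2<0.28-\frac12<0.$$

The product $2\beta\cosh(z/2)$ is therefore decreasing, and it exceeds one on the whole range. This proves $a>0$ for $5<V_c\le12$.

For constant $w$, Eq. (A1) gives $\mathrm{Re}\,W=w\sin(2\ell\sqrt{p^2-w^2})/\sqrt{p^2-w^2}$. Its integral over $p>0$ is $\frac\pi2wI_0(z)$, and $\dot M=2w\,\mathrm{Re}\,W$ then yields Eq. (14). The bracket in Eq. (14) has derivative $I_1-I_0<0$, and its power series is negative at $z=1.3$.

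## Appendix D: Fitting procedure

### A. Extraction of the relaxation time

Since $|F|\lesssim\min(1,1/p)$, Eq. (B1) shows that $D\to D_{ad}$ uniformly on $[0,S]$. For small $k$, every crossing of the reference level is therefore close to $s_c$.

Equations (A1), (A2) and (B2) give

$$n_q'=-\frac\nu2(Z-Z^{-1})\,pc_\kappa\,\mathrm{Im}\,W=\frac\nu4(Z-Z^{-1})\Big[h_\kappa-2c_\kappa w_\kappa(0)\cos p\Phi+O\Big(\frac1{1+p}\Big)\Big].$$

Integrating over $q$, with one integration by parts in the cosine term, we find $D'=D_{ad}'+O(k\ln(1/k))$ near $s_c$. The crossing is thus unique, transversal and continuous in $T$. By the uniform convergence in Appendix A, it is also the limit of the first crossings at finite $n$ and $L$.

Write the crossing as $k\tau_{SF}=s_c+\Delta$. Equation (5) gives $\Delta=O(k)$. Since $a$, $b$ and $D_{ad}$ are smooth in $s$, expanding about $s_c$ gives

$$D_{ad}'\,\Delta=aTk+bk^2\ln\frac1{k+T}+O(k^2),$$

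which is Eq. (9).

### B. Extraction of the thermalization rate

We have $\ln\tau_{SF}=\ln s_c-\ln k+\Delta/s_c+O(k^2)$. The least-squares slope over the speeds $\lambda_jk$ is therefore given by

$$1-\alpha=\frac{\mu_1aTk+\mu_2bk^2\ln[1/(k+T)]}{s_cD_{ad}'}+O(k^2).$$

Because $1-\alpha=O(k)$, the same expression gives $1/\mathcal C=(1-\alpha)/\alpha$. Writing $\ln[1/(k+T)]=\ln(1/k)-\ln(1+T/k)$ yields Eqs. (10) and (11).
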